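# Entropy without power-law size corrections in the grand-isobaric adiabatic ensemble, in bulk phases and at phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The grand-isobaric adiabatic $(\mu,P,R)$ ensemble gives the entropy as $R/T$, with $T$ obtained from equipartition. We show that the published form of this method has a bias of order $1/N$, which we calculate in closed form. Replacing the volume measure $dV$ by $dV/V$ removes the bias to every order. The temperature, entropy, density and response functions from a single run then have systematic errors $O(e^{-cN^{1/3}})$. At a first-order transition, the coexisting phases receive equal weights, and their entropies and the coexistence pressure follow with the same accuracy. The one substantive hypothesis is that size effects in the periodic grand-canonical ensemble are exponentially small. We prove it for dilute vapors with any stable finite-range interaction, including truncated Lennard-Jones Argon and embedded-atom Copper, and at the liquid–vapor transition of the Widom–Rowlinson fluid.

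## I. Introduction

Among the eight statistical ensembles, the grand-isobaric adiabatic ensemble of Ray and Graben [1] has the simplest link to entropy. It fixes $\mu$, $P$ and the heat function $R=E+PV-\mu N$, and for a macroscopic system Euler's relation gives $R=TS$. Ray and Wolf introduced Monte Carlo sampling of this ensemble [2]. Desgranges and Delhommelle [3] used it to follow Argon and Copper through the vapor–liquid transition, estimating the temperature and the entropy per particle by

$$\hat T=\frac{2\langle K\rangle}{3k_B\langle N\rangle},\qquad \hat s=\frac{R}{\hat T\langle N\rangle},\tag{1}$$

where $K$ is the kinetic energy. They later extended the method to mixtures [4]. Ströker and Meier derived molecular expressions for the entropy derivatives in this ensemble [5]. Exact finite-size entropies of noninteracting systems in several ensembles were given recently [6]. To our knowledge, none of these works bounds the difference between such estimates and the bulk entropy of an interacting fluid.

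That difference depends on how volumes are counted. References [3,4] use the measure $dV$. For the $(N,P,T)$ ensemble, both $dV/V$ [7] and $(N/V)\,dV$ [8] have been advocated, and there they give identical averages. In the Ray ensemble they do not, because $N$ fluctuates.

The goal of this work is to show that $dV/V$ makes Eq. (1) exact to all orders in $1/N$, whereas the other two measures leave an error of order $1/N$. The cancellation is akin to Kendall's identity [9] and to the behavior of harmonic renewal measures [10], which concern processes with independent increments. For interacting fluids we rely instead on the description of periodic systems by Borgs, Imbrie, Kotecký and co-workers [11,12], where the equal-weight rule for lattice models also originates.

Section II sets out the formalism, proves the main theorem and gives the Monte Carlo rule. Section III applies it to bulk phases and to coexistence, and verifies its hypothesis for specific models. Section IV concludes. All results are analytical.

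## II. Formalism and methods

### A. From the grand-canonical ensemble to the Ray ensemble

Consider particles of mass $m$ in a periodic cube of volume $V=L^3\ge V_0$, where $V_0>0$ is fixed. The potential energy is stable: $U\ge -BN$. With $b=(2\pi m/h^2)^{3/2}$ and $z=b\beta^{-3/2}e^{\beta\mu}$, the grand partition function and the pressure are

$$\Xi(\beta,\mu,V)=\sum_{N\ge0}\frac{z^N}{N!}\int e^{-\beta U}d\mathbf q,\qquad \beta p=\limsup_{V\to\infty}\frac{\ln\Xi}{V}.$$

In the Ray ensemble, $K=R-PV+\mu N-U$. We attach sources $\theta=(\theta_N,\theta_V,\theta_K)$ to the density of states:

$$\omega(V,R;\theta)=\sum_{N\ge1}\frac{b^N}{N!\,\Gamma(3N/2)}\int_{K>0}K^{3N/2-1}e^{\theta_NN+\theta_VV+\theta_KK}\,d\mathbf q .$$

For an interval $J\subset[0,\infty]$, define

$$Q_J(\theta)=\int_{V/R\in J}\omega(V,R;\theta)\,\frac{dV}{V}.\tag{2}$$

The derivatives of $\ln Q_J$ at $\theta=0$ are the cumulants of $(N,V,K)$, conditioned on $V/R\in J$. Integration over $K$ gives the Laplace transform

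$$F(\beta)=\int_{-\infty}^{\infty}e^{-\beta R}\omega\,dR=e^{-(\beta P-\theta_V)V}\big[\Xi(\beta,\mu_\theta(\beta),V)-1\big],\tag{3}$$

where $\mu_\theta(\beta)=\mu+\beta^{-1}[\theta_N-\tfrac32\ln(1-\theta_K/\beta)]$.

Lengths and energies are in fixed microscopic units. The symbols $c,C$ denote positive constants that are independent of system size and may change from line to line. We write $\varepsilon_R=e^{-cR^{1/3}}$. Powers of $R$ are absorbed by reducing $c$.

### B. Regular states

Let $P_0=p(\beta_0,\mu_0)>0$, $k_BT_0=1/\beta_0$ and $x=(\beta-\beta_0,\mu-\mu_0)$. We call this state *regular*, with finitely many phases $j$, if three conditions hold.

**(R1)** $p(\beta_+,\mu_0)<P_0$ for some $\beta_+>\beta_0$.

**(R2)** For each $j$, there is an open cone of real $x$ in which $\beta p$ has an asymptotic Taylor series $g_j$. Its coefficients of degree $k$ are at most $C^{k+1}k!$ in modulus. We write $g_j^{[k]}$ for the truncation at degree $\lfloor k\rfloor$.

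**(R3)** There are $\lambda,c>0$ such that, for every fixed $M$,

$$\Xi(\beta,\mu,V)=\sum_j e^{Vg_j^{[L]}}+O\big(e^{V\beta_0P_0-cL}\big)\tag{4}$$

uniformly for $\beta=\beta_0+it$ with real $|t|\le\lambda/L$, and for complex $\mu$ with $|\mu-\mu_0|\le M/V$.

Condition (R1) expresses positivity of the entropy. The factorial in (R2) allows for the essential singularity at a first-order transition [13]. Condition (R3) is the continuum counterpart of the representation known for lattice models [11,12]. For one phase it follows from a condition at real parameters (Proposition 1).

The function $\beta p$ is convex in $(\beta,\ln z)$ and vanishes as $z\to0$. Hence each phase has density $\rho_j=\beta_0^{-1}\partial_\mu g_j>0$. Since $\partial_\beta^2\ln z=3/(2\beta^2)$, it also has

$$\chi_j:=\partial_\beta^2g_j\ge 3\rho_j/(2\beta_0^2)>0 .$$

Its entropy per volume $\sigma_j$ satisfies $T_0\sigma_j=P_0-\partial_\beta g_j$, which is positive by convexity and (R1).

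### C. Entropy calculations with the logarithmic measure

**Theorem.** *Let $(\beta_0,\mu_0)$ be regular, and let the end points of $J$ differ from all the numbers $1/(T_0\sigma_j)$. Fix $M$. Uniformly for real $\mu,P$ within $M/R$ of $\mu_0,P_0$, and for complex sources of modulus at most $1/R$,*

$$R\,Q_J(\theta)=\sum_{j:\;1/(T_0\sigma_j)\in J}e^{R\beta_j(\theta)}+O\big(e^{\beta_0R}\varepsilon_R\big).\tag{5}$$

*Here $\beta_j(\theta)=\beta_0+O(1/R)$ is the zero nearest to $\beta_0$ of*

$$\psi_j(\beta)=\beta P-\theta_V-g_j^{[R^{1/3}]}\big(\beta,\mu_\theta(\beta)\big).$$

Each phase enters Eq. (5) with prefactor one, independent of the sources and of the equation of state. This is why the power-law corrections disappear.

*Proof.* **Step 1: extreme volumes.** Let $F_+$ be the transform (3) with all three sources equal to $1/R$. At fixed sources of this sign, $\omega$ increases with the heat function. Hence $|\omega|\le\beta e^{\beta R}F_+(\beta)$ for any fixed real $\beta>0$.

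Stability gives $\Xi\le\exp(zVe^{\beta B})$, so the choice $\beta=\beta_0/2$ yields $|\omega|\le Ce^{\beta_0R/2+CV}$. By (R1) and the continuity of $p$, the choice $\beta=\beta_+$ yields $|\omega|\le Ce^{\beta_+R-cV}$.

There is therefore a constant $a$ such that volumes outside $[R/a,aR]$ contribute $O(e^{\beta_0R-cR})$ to Eq. (2). We take $a$ large enough that every $1/(T_0\sigma_j)$ lies in $(1/a,a)$, and restrict $V$ to $[R/a,aR]$.

**Step 2: local form of $\psi_j$.** Put $\delta=\lambda_1R^{-1/3}$, with $\lambda_1$ small compared with $\lambda a^{-1/3}$. By (R2), the degree-$k$ part of $g_j$ is at most $C(Ck|x|)^k$. For $\lambda_1$ small enough, this is at most $Ce^{-k}$ when $|x|\le2\delta$ and $k\le(aR)^{1/3}$. Thus $g_j^{[L]}$ and $g_j^{[R^{1/3}]}$ differ by $O(\varepsilon_R)$, and their derivatives up to third order are uniformly bounded.

Since $\delta^3=O(1/R)$, on the square $\beta=\beta_0+y+it$ with $|y|,|t|\le\delta$ we have

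$$\psi_j=T_0\sigma_j(y+it)-\tfrac12\chi_j(y+it)^2+O(1/R).\tag{6}$$

By Rouché's theorem, $\psi_j$ has exactly one zero in the square, namely $\beta_j=\beta_0+O(1/R)$. On the boundary of the square, $|\psi_j|\ge c\delta$.

**Step 3: inversion of the transform.** Let $\zeta_N$ be the $N$-particle term of $\Xi(\beta_0,\mu_0,V)$. The momentum integrals damp $F$ away from the real axis:

$$|F(\beta_0+it)|\le Ce^{-\beta_0P_0V}\sum_{N\ge1}\zeta_Nu^N,\qquad u=e^{C/R}\big(1+t^2/\beta_0^2\big)^{-3/4}.$$

For $|t|\ge\delta$ we have $u\le e^{-c\delta^2}$. Stability gives $\zeta_N\le(CV)^N/N!$, so for small $\eta>0$ the $\zeta_N$ with $N\le\eta V$ sum to at most $e^{\beta_0P_0V/2}$. Equation (4) at $x=0$ gives $\sum_N\zeta_N\le Ce^{\beta_0P_0V}$. Splitting the sum at $N=\eta V$, we find

$$|F(\beta_0+it)|\le Cu\,e^{-cR\delta^2}\qquad(|t|\ge\delta).$$

The function $u$ is integrable in $t$, and $\omega$ is continuous in $R$, so Fourier inversion applies. Because $R\delta^2=\lambda_1^2R^{1/3}$, the range $|t|\ge\delta$ contributes $O(e^{\beta_0R}\varepsilon_R)$.

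On $|t|\le\delta$, Eqs. (3), (4) and (6) give $F=\sum_je^{-V\psi_j}+O(\varepsilon_R)$. Consequently $Q_J=\sum_jI_j+O(e^{\beta_0R}\varepsilon_R)$, where

$$I_j=\frac1{2\pi i}\int_{V_1}^{V_2}\frac{dV}V\int_{\beta_0-i\delta}^{\beta_0+i\delta}e^{\beta R-V\psi_j}\,d\beta ,$$

and $V_1/R$, $V_2/R$ are the end points of $J\cap[1/a,a]$.

**Step 4: the cancellation.** Integrate by parts in $\beta$. By Eq. (6), the boundary terms are $O(e^{\beta_0R}\varepsilon_R)$, so

$$R\int e^{\beta R-V\psi_j}d\beta=V\int\psi_j'\,e^{\beta R-V\psi_j}d\beta+O(e^{\beta_0R}\varepsilon_R).$$

The factor $V$ cancels the $1/V$ in the measure. Deform the segment into the right half $\Gamma_+$ of the boundary of the square, and integrate over $V$:

$$RI_j=\mathcal E(V_1)-\mathcal E(V_2)+O(e^{\beta_0R}\varepsilon_R),\qquad \mathcal E(V)=\frac1{2\pi i}\int_{\Gamma_+}\frac{\psi_j'}{\psi_j}\,e^{\beta R-V\psi_j}d\beta .$$

Equation (6) gives

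$$|e^{\beta R-V\psi_j}|\le C\exp\big[\beta_0R+(R-VT_0\sigma_j)y-\tfrac12V\chi_j(t^2-y^2)\big].$$

At $V=V_1$ and $V=V_2$ we have $|R-VT_0\sigma_j|\ge cR$, which leaves two cases.

- If $VT_0\sigma_j>R$, the bound on $\Gamma_+$ is at most $Ce^{\beta_0R-cR(|y|+t^2)}$, and $|y|+t^2\ge\delta^2$ there. Hence $\mathcal E(V)=O(e^{\beta_0R}\varepsilon_R)$.
- If $VT_0\sigma_j<R$, the same bound holds on the left half of the boundary. Moving the contour there crosses the pole of $\psi_j'/\psi_j$, whose residue is one. Hence $\mathcal E(V)=e^{R\beta_j}+O(e^{\beta_0R}\varepsilon_R)$.

Phase $j$ therefore contributes $e^{R\beta_j}$ exactly when $V_1<R/(T_0\sigma_j)<V_2$. ∎

### D. Monte Carlo moves in the $(\mu,P,R)$ ensemble

The factor $1/V$ does not affect displacements, insertions or deletions, so those rules are the same as in Ref. [3]. For a symmetric trial step in $V$ at fixed scaled coordinates, with $K_n>0$, detailed balance gives

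$$\mathrm{acc}(o\to n)=\min\Big[1,\ \Big(\frac{V_n}{V_o}\Big)^{N-1}\Big(\frac{K_n}{K_o}\Big)^{3N/2-1}\Big].\tag{7}$$

The only change is the exponent $N-1$ in place of $N$. Existing trajectories can instead be reweighted by $1/V$.

## III. Results and Discussion

We begin with a bulk phase at $(\mu,P)=(\mu_0,P_0)$ and drop the subscripts. Let $s$, $v$ and $c_P$ be the bulk entropy, volume and isobaric heat capacity per particle. Let $\alpha$ be the thermal expansion coefficient and $\kappa_T$ the isothermal compressibility.

**Corollary 1 (bulk phases).** *At a regular state with one phase, every cumulant of $(N,V,K)$ equals a constant times $R$, up to $O(\varepsilon_R)$. In particular,*

$$\hat T=T+O(\varepsilon_R),\qquad \hat s=s+O(\varepsilon_R),\qquad \langle V\rangle/\langle N\rangle=v+O(\varepsilon_R).\tag{8}$$

*With $W=V-vN$, and with the same error,*

$$c_P=\frac{s^2\,\mathrm{Var}\,N}{k_B\langle N\rangle},\qquad \alpha=-\frac{s\,\mathrm{Cov}(N,W)}{k_BT\langle V\rangle},\qquad \kappa_T=\frac{\mathrm{Var}\,W}{k_BT\langle V\rangle}.\tag{9}$$

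*Proof.* Equation (5) gives $\ln(RQ)=R\beta(\theta)+O(\varepsilon_R)$ on a polydisc of radius $1/R$. By Cauchy's formula, each derivative costs only a factor of order $R$ in the error. This proves the first claim.

We now omit the $O(\varepsilon_R)$ terms. Implicit differentiation of $\psi=0$, with $\psi'=T\sigma=Ts/v$, gives

$$\langle N\rangle=\frac R{Ts},\qquad\langle V\rangle=v\langle N\rangle,\qquad\langle K\rangle=\tfrac32k_BT\langle N\rangle .$$

This is Eq. (8).

At $\theta_K=0$, the equation $\psi=0$ reads $\beta\mu+\theta_N=\beta\mu_{\rm eq}(\beta,P-\theta_V/\beta)$, where $\mu_{\rm eq}$ is the Gibbs energy per particle. At $\theta=0$, the Gibbs–Helmholtz relation gives $d\theta_N/d\beta=Ts$ and $d^2\theta_N/d\beta^2=-k_BT^2c_P$. Hence $\mathrm{Var}\,N=Rk_BT^2c_P/(Ts)^3$.

With the sources present, $\langle V\rangle/\langle N\rangle=v(\beta,P-\theta_V/\beta)$. Differentiating with respect to $\theta_N$ and $\theta_V$ gives

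$$\mathrm{Cov}(W,N)=-k_BT\langle V\rangle\alpha/s,\qquad \mathrm{Cov}(W,V)=k_BT\langle V\rangle\kappa_T+v\,\mathrm{Cov}(W,N).$$

These relations are Eq. (9). ∎

The same cumulants determine the error made with the other two measures.

**Corollary 2 (other measures).** *In the setting of Corollary 1, use the measure $Y\,dV/V$ with $Y=V$ or $Y=N$. Up to $O(\varepsilon_R)$,*

$$\hat T=T\Big(1-\frac{k_BT}{R+R_Y}\Big),\qquad \hat s=\frac{sR}{R+R_Y-k_BT},\tag{10}$$

*where $R_V=k_BT(c_P/s-T\alpha)$ and $R_N=k_BTc_P/s$.*

*Proof.* Averages with the new measure are $\langle A\rangle_Y=\langle A\rangle+\mathrm{Cov}(A,Y)/\langle Y\rangle$. Equation (9) then gives $\langle N\rangle_Y=(R+R_Y)/(Ts)$.

At $\theta_K=0$ we have $\langle K\rangle=3\langle N\rangle/(2\beta(\theta))$, and $\partial\beta/\partial\theta_Y=\langle Y\rangle/R$. Differentiating with respect to $\theta_Y$ yields

$$\langle K\rangle_Y=\tfrac32k_BT\,[\langle N\rangle_Y-k_B/s].$$

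Substitution in Eq. (1) completes the proof. ∎

**Table I.** Leading relative errors of the estimators in Eq. (1).

| Measure | Temperature | Entropy per particle |
|---|---|---|
| $dV$ [3,4] | $-k_BT/R$ | $(1-c_P/s+T\alpha)\,k_BT/R$ |
| $(N/V)\,dV$ | $-k_BT/R$ | $(1-c_P/s)\,k_BT/R$ |
| $dV/V$ | $O(\varepsilon_R)$ | $O(\varepsilon_R)$ |

A better thermometer would not cure the first two rows. Even with the exact $T$, they give $R/(T\langle N\rangle_Y)=sR/(R+R_Y)$. Without extrapolation, a systematic error below $\eta$ generally requires of order $1/\eta$ particles with those measures. With $dV/V$, $O(\ln^3(1/\eta))$ particles suffice.

For the smallest system in Table I of Ref. [3], Eq. (10) predicts a temperature bias of about $-0.13$ K. This lies within the uncertainty quoted there, so the gain concerns smaller systems or higher precision.

We next turn to a first-order transition.

**Corollary 3 (coexistence).** *Let a regular state have two phases with $\sigma_1\ne\sigma_2$. Assign each configuration to a phase by comparing $V/R$ with a fixed threshold strictly between $1/(T_0\sigma_1)$ and $1/(T_0\sigma_2)$. Then:*

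1. *At $(\mu_0,P_0)$, each phase has probability $\frac12+O(\varepsilon_R)$. The probability that $V/R$ lies outside fixed neighborhoods of the two values is $O(\varepsilon_R)$.*
2. *Equations (8) and (9) hold for averages taken within either phase.*
3. *At $\mu=\mu_0$, any pressure within $M/R$ of $P_0$ at which the two probabilities are equal satisfies $P=P_0+O(\varepsilon_R)$.*

*Proof.* The first claim is Eq. (5) with $\beta_1(0)=\beta_2(0)=\beta_0$. The second follows as in Corollary 1, with $J$ containing one phase.

For the third, the logarithm of the ratio of the probabilities is $R(\beta_1-\beta_2)+O(\varepsilon_R)$. The difference $\beta_1-\beta_2$ vanishes at $P_0$. Its derivative with respect to $P$ is $-(\beta_0/T_0)(\sigma_1^{-1}-\sigma_2^{-1})+O(1/R)$, which is bounded away from zero. ∎

With the measure $dV$, the ratio of the probabilities at coexistence is instead $\sigma_2/\sigma_1$. The equal-weight pressure is then displaced by an amount of order $1/R$.

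It remains to identify regular states. For a single phase, it is enough that ordinary grand-canonical results converge exponentially.

**Proposition 1.** *Suppose that $P_0>0$ and (R1) holds. Suppose also that near $(\beta_0,\mu_0)$ the function $\beta p$ is analytic and $|\ln\Xi-V\beta p|\le Ce^{-cL}$ at real points. Then the state is regular with one phase.*

*Proof.* Condition (R2) is immediate. Use the variables $(\beta,\beta\mu)$, and put $G=\beta p$ and $f=\Xi e^{-VG}-1$. For real vectors $\xi,\xi'$,

$$|\Xi(\xi+i\xi')|\le\Xi(\xi),\qquad |\mathrm{Re}\,G(\xi+i\xi')-G(\xi)|\le C|\xi'|^2 .$$

The points in (R3) have $|\xi'|\le C\lambda/L$. The function $\zeta\mapsto f(\xi+\zeta\xi')$ is therefore bounded by $Ce^{C\lambda^2L}$ on $|\zeta|\le2$, and by $Ce^{-cL}$ on the real diameter.

Apply the maximum principle to $\ln|f|$ on the upper half-disc (the two-constants theorem). It gives

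$$|f(\xi+i\xi')|\le Ce^{(C\lambda^2-\varpi c)L},$$

where $\varpi>0$ is the harmonic measure of the diameter seen from $\zeta=i$. Also $|e^{VG}|\le Ce^{V\beta_0P_0+C\lambda^2L}$, and truncating the convergent series of $G$ costs $O(e^{-L})$. For small $\lambda$, Eq. (4) follows. ∎

For specific models we use the cluster expansion theorem [14]. Consider mutually excluding polymers $\gamma$ with a complex weight measure $\nu$. Suppose that some function $A\ge0$ satisfies

$$\int_{\gamma'\text{ incompatible with }\gamma}e^{A(\gamma')}\,d|\nu|(\gamma')\le A(\gamma)\quad\text{for all }\gamma .\tag{11}$$

Then the logarithm of the partition function is an absolutely convergent sum over clusters of polymers. The clusters incompatible with $\gamma$ have total absolute weight at most $e^{A(\gamma)}-1$.

**Proposition 2 (vapors).** *Let $U$ be stable and translation invariant, and vanish for an isolated particle. Let it be additive over the groups of particles connected by distances at most $r_c$. Put $v_c=4\pi r_c^3/3$. If $\mu_0<-B$ and $ze^{\beta_0B}v_c<1/(2e)$, the state is regular with one phase.*

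*Proof.* Take the connected groups as polymers, with $A(\gamma)$ equal to half the number of particles in $\gamma$. By stability and Cayley's count of trees, the left side of Eq. (11) is at most

$$2A(\gamma)\sum_{k\ge1}\frac{k^{k-1}}{k!}\big(|z|\,e^{B\,\mathrm{Re}\,\beta+1/2}\,v_c\big)^k .$$

The series is at most $1/2$ when its argument is at most $e^{-1/2}/2$. Thus Eq. (11) holds in a complex neighborhood of the state, even after $z$ is multiplied by $e^\eta$ for some $\eta>0$.

Clusters with at least $k$ particles therefore contribute $O(Ve^{-\eta k})$ to $\ln\Xi$. Those with fewer than $L/(2r_c)$ particles are the same as in infinite space. This gives analyticity and exponential convergence.

Since $\beta p=z+O(z^2)$ and $\beta p$ is nondecreasing in $z$, we have $P_0>0$. Finally, $\beta p\le ze^{\beta B}\to0$ as $\beta\to\infty$ at $\mu_0<-B$, which gives (R1). Proposition 1 applies. ∎

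Both interactions of Ref. [3] are of this kind. The Lennard-Jones potential is stable, and removing its attractive tail only raises the energy. The mean-field tail correction must be left out of the sampling. It can be applied afterwards, since it does not change $s$ at given temperature and density.

For Copper, atom $i$ has energy

$$\epsilon\Big[\tfrac12\sum_kx_{ik}^2-C_0\Big(\sum_kx_{ik}\Big)^{1/2}\Big],\qquad x_{ik}=(a_0/r_{ik})^5,$$

with cutoff $2a_0$. Inside the cutoff $x_{ik}\ge1/32$, so $\sum_k x_{ik}^2\ge\sum_k x_{ik}/32$. The energy per atom is therefore at least $-16C_0^2\epsilon$, which proves stability.

Our last example is a continuum fluid with a liquid–vapor transition, the Widom–Rowlinson model [15]. Its energy is $U=\epsilon(V_\cup/v_0-N)$, where $V_\cup$ is the volume covered by unit balls centered on the particles and $v_0=4\pi/3$. Put $z_1=ze^{\beta\epsilon}$ and $z_2=\beta\epsilon/v_0$.

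**Proposition 3 (a liquid–vapor transition).** *Suppose that $z_1=z_2=z_0$ is sufficiently large and that $\mu_0<-\epsilon$, which holds for sufficiently heavy particles. Then the state is regular, with a liquid and a vapor phase, and $\sigma_1\ne\sigma_2$.*

The proof uses the color representation [16] and contour methods [11,17]. The additional point is that the same series $g_j$ must serve for all real $L$.

*Proof.* Since $-\epsilon N\le U\le0$, we have $P_0>0$, and (R1) follows as in Proposition 2.

**(i) Colors.** One has $\Xi=e^{-z_2V}Z(z_1,z_2)$, where $Z$ describes particles of two colors, with unlike particles more than a unit distance apart. Summing over colors at fixed positions gives the weight $\prod_S(z_1^{|S|}+z_2^{|S|})$. The product runs over the groups $S$ connected by distances at most one.

A new point joins at most 27 groups. At positive activities, it therefore multiplies the weight by at least $2^{-27}\max_i z_i$. Consequently a region of volume $v'$ is empty with probability at most $\exp(-2^{-27}v'\max_iz_i)$.

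**(ii) Contours.** Divide the torus into $n^3$ cells of side $l\in[1/5,1/4]$, and measure distances between cells in the maximum norm. Touching occupied cells have the same color. Cells at distance greater than 5 do not interact.

Call a cell *bad* if an empty cell lies within distance 5. A contour $\gamma$ is a connected component of bad cells, together with their states (empty, 1 or 2). At least a fraction $11^{-3}$ of its $|\gamma|$ cells are empty.

Two unlike cells within distance 5 have an empty cell between them, so they lie in the same contour. The weights therefore factorize. A good cell of color $j$ has weight $w_j=e^{z_jl^3}-1$, and a contour has a weight $\varrho(\gamma)$ that is entire in the activities. For complex $|z_i-z_0|\le1$, the empty cells give

$$|\varrho(\gamma)\,w_j^{-|\gamma|}|\le e^{-\tau|\gamma|},\qquad\text{with }\tau\to\infty\text{ as }z_0\to\infty .$$

Call a contour *long* if it does not fit in a cube of side $n/3$ cells. At most $C^k$ contours of size $k$ contain a given cell. By (i), at real activities near $z_0$, the configurations with a long contour have weight $Z_{\rm long}\le Ce^{-cL}Z$. Every other configuration has a definite external color, so $Z=Z_1+Z_2+Z_{\rm long}$.

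The Pirogov–Sinai resummation [11,17] expresses $Z_j/w_j^{n^3}$ as the partition function of non-touching short contours of external color $j$, with weights

$$\mathcal W_j(\gamma)=\varrho(\gamma)\,w_j^{-|\gamma|}\,\frac{Z_{j'}(\Lambda)}{Z_j(\Lambda)} .$$

Here $j'$ is the other color, and $\Lambda$ is the part of the interior of $\gamma$ bordered by $j'$. The partition function $Z_j(\Lambda)$, with boundary color $j$, has the same representation.

**(iii) Convergence.** We claim that $|\mathcal W_j(\gamma)|\le e^{-(\tau-1)|\gamma|}$ whenever $|z_i-z_0|\le1/D$, where $D$ is the diameter of $\gamma$.

For large $\tau$, such bounds imply Eq. (11). The resulting cluster terms $\Phi_X$ obey $|\Phi_X|\le\bar\Phi_X$, where

$$\sum_{X\ni\text{ given cell}}\bar\Phi_X\,e^{|X|}\le\tfrac1{10}$$

and $|X|$ is the total size of the cluster. This sum tends to zero as $\tau\to\infty$.

We use induction on $D$. A cluster inside $\Lambda$ is holomorphic on the polydisc of radius $1/D_X$, where $D_X<D$ is the largest diameter among its contours. By Schwarz's lemma, on the polydisc of radius $1/D$ it differs from its central value by at most $2\bar\Phi_XD_X/D$. Including the factors $w_j$, $\ln Z_j(\Lambda)$ differs from its central value by at most $|\Lambda|/(4D)$.

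At the center, $Z_1(\Lambda)=Z_2(\Lambda)$ by symmetry. Moreover $|\Lambda|\le D|\gamma|$. The ratio in $\mathcal W_j$ is therefore at most $e^{|\gamma|}$ in modulus, which proves the claim.

**(iv) Condition (R2).** Put $f_j=l^{-3}(\ln w_j+\sum_X\Phi_X)$, where the sum runs over clusters of the infinite lattice modulo translations. Let $g_j$ be the termwise Taylor expansion of $f_j-z_2$ in $x$. Each $\Phi_X$ is holomorphic for $|x|<c/|X|$. Cauchy's estimate and $|X|^k\le k!\,e^{|X|}$ give the coefficient bound in (R2).

For real $z_1\ge z_2$, the color sum in (i) gives $Z_2(\Lambda)\le Z_1(\Lambda)$, and likewise on the torus. All the weights $\mathcal W_1$ then obey the bound of (iii), whatever their diameter. Hence $f_1$ converges on this half-neighborhood and equals $\lim V^{-1}\ln Z$. The limit does not depend on the sequence of sizes, because $Z$ lies between the free-boundary partition functions of cubes of sides $L-1$ and $L$, which increase with the side.

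Split the cluster sum at $|X|=c/(2|x|)$. Apply Taylor's remainder bound to the small clusters and the exponential bound on $\bar\Phi_X$ to the large ones. This shows that $g_1$ is the asymptotic series of $\beta p$ on the side $z_1\ge z_2$. In particular, $g_1$ does not depend on $l$. The same argument applies to $g_2$ on the other side.

**(v) Condition (R3).** Let $|x|\le C\lambda/L$ with $\lambda$ small. Clusters with $|X|<n/3$ are the same on the torus and on the infinite lattice. Each differs from its Taylor polynomial of degree $\lfloor L\rfloor$ by at most $C\bar\Phi_X2^{-L}$.

The remaining clusters contribute $O(e^{-n/6})$ per cell, both to $\ln Z_j$ and to the truncated series. For the series, use $|X|^k\le2^kk!\,e^{|X|/2}$. Thus

$$e^{-z_2V}Z_j=e^{Vg_j^{[L]}}\big[1+O(e^{-cL})\big].$$

At the points in (R3), $\mathrm{Re}\,z_2=z_0$ and $|z_i|=z_0+O(t^2+1/V)$. Hence $|e^{Vg_j^{[L]}}|\le Ce^{V\beta_0P_0+C\lambda^2L}$. Applying (ii) and the last display at the real activities $|z_i|$ gives

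$$|e^{-z_2V}Z_{\rm long}|\le e^{-z_0V}Z_{\rm long}(|z_1|,|z_2|)\le Ce^{V\beta_0P_0+C\lambda^2L-cL}.$$

Equation (4) follows for small $\lambda$.

**(vi) The phases differ.** At the center, as $z_0\to\infty$,

$$\frac{\partial f_1}{\partial z_1}=\frac{\partial f_2}{\partial z_2}\to1,\qquad \frac{\partial f_1}{\partial z_2}=\frac{\partial f_2}{\partial z_1}\to0 .$$

Thus $\rho_1>\rho_2$. In addition, $\partial_\beta z_1=z_0[\mu_0+\epsilon-3/(2\beta_0)]<0<\partial_\beta z_2$. It follows that $\partial_\beta g_1\ne\partial_\beta g_2$, and so $\sigma_1\ne\sigma_2$. ∎

## IV. Conclusions

With the volume measure $dV/V$, the partition function of the Ray ensemble reduces to one term $e^{R\beta_j}/R$ per phase, up to a remainder that is exponentially small in the box length. Changing one exponent in the volume move therefore lowers the systematic error of the entropy from order $1/N$ to $O(e^{-cN^{1/3}})$. The same accuracy holds for the temperature, the response functions, the entropies of coexisting phases and the coexistence pressure.

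These conclusions are unconditional for dilute finite-range vapors and for the Widom–Rowlinson transition at large activity. For dense Argon and Copper they rest on regularity, which we have not proved. The theorem does not cover critical points, and it does not address statistical error or the time needed to pass between phases.

**Data availability.** No numerical data were generated.

## References

1. J. R. Ray and H. W. Graben, J. Chem. Phys. **93**, 4296 (1990); H. W. Graben and J. R. Ray, Mol. Phys. **80**, 1183 (1993).
2. J. R. Ray and R. J. Wolf, J. Chem. Phys. **98**, 2263 (1993).
3. C. Desgranges and J. Delhommelle, arXiv:2007.13921.
4. C. Desgranges and J. Delhommelle, arXiv:2302.00507.
5. P. Ströker and K. Meier, Phys. Rev. E **107**, 064112 (2023).
6. Y. Wu, H. Heelweg and R. Galgana, arXiv:2608.11104.
7. P. Attard, J. Chem. Phys. **103**, 9884 (1995).
8. K.-K. Han and H. S. Son, J. Chem. Phys. **115**, 7793 (2001); D. S. Corti, Mol. Phys. **100**, 1887 (2002); see also P. Ströker, R. Hellmann and K. Meier, Phys. Rev. E **103**, 023305 (2021).
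9. K. Borovkov and Z. Burq, Electron. Commun. Probab. **6**, 91 (2001).
10. P. Greenwood, E. Omey and J. L. Teugels, Z. Wahrsch. Verw. Gebiete **59**, 391 (1982).
11. C. Borgs and J. Z. Imbrie, Commun. Math. Phys. **123**, 305 (1989); C. Borgs and R. Kotecký, J. Stat. Phys. **61**, 79 (1990).
12. M. Biskup, C. Borgs, J. T. Chayes, L. J. Kleinwaks and R. Kotecký, arXiv:math-ph/0304007.
13. S. N. Isakov, Commun. Math. Phys. **95**, 427 (1984).
14. R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986); D. Ueltschi, Moscow Math. J. **4**, 511 (2004).
15. B. Widom and J. S. Rowlinson, J. Chem. Phys. **52**, 1670 (1970); D. Ruelle, Phys. Rev. Lett. **27**, 1040 (1971).
16. J. T. Chayes, L. Chayes and R. Kotecký, Commun. Math. Phys. **172**, 551 (1995).
17. J. Bricmont, K. Kuroda and J. L. Lebowitz, Z. Wahrsch. Verw. Gebiete **67**, 121 (1984); S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017), Chap. 7.
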